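\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Entire minimal graphs over non-compact surfaces]{Entire minimal graphs in Killing submersions over non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerma and Manzano proved that a Killing submersion over a compact surface has a global minimal section as soon as it has a global section, and conjectured that global minimal sections always exist when the base is not compact. In the first part of this paper we disprove this conjecture. The base of our counterexample is a complete plane with bounded curvature and positive injectivity radius, the Killing vector field is unitary, and the bundle curvature can be any non-zero constant. In the second part we prove the conjecture, with no restriction on the bundle curvature, over large classes of surfaces that include the Euclidean and hyperbolic planes. In particular, every smooth function on $\R^2$ is the mean curvature of an entire spacelike graph in Lorentz--Minkowski space, as conjectured by Lee and Manzano.
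\end{abstract}

\maketitle

\section{Introduction}

A Killing submersion is a Riemannian submersion $\pi:\E\to M$ from a $3$-manifold onto a surface, both connected and orientable, whose fibres are the integral curves of a complete Killing vector field $\xi$ without zeroes. Lerma and Manzano~\cite{LM} showed that, if $\E$ and $M$ are simply connected, then $\pi$ is determined by $M$ and two functions on $M$ that can be chosen freely: the bundle curvature $\tau$ and the Killing length $\mu=\|\xi\|>0$. They also solved the existence part of the Bernstein problem over compact surfaces: if $M$ is compact and $\pi$ has a global section, then it has a global minimal section, also called an \emph{entire minimal graph}~\cite[Theorem~3.6]{LM}. Over a non-compact surface global sections always exist, and it is conjectured in~\cite[Section~1]{LM} that one of them is minimal.

Several partial results support this conjecture. Del Prete, Manzano and Nelli~\cite[Lemma~2.1]{DMN} found minimal sections over all relatively compact open sets, and recorded the global problem as open. Del Prete, Lee and Manzano~\cite{DLM} obtained entire minimal graphs when $M=\R^2$, $\mu=1$ and both $\tau$ and $\nabla\tau$ are bounded, and also when the data are invariant under rotations or translations. Via a Calabi-type duality, the case $M=\R^2$ and $\mu=1$ is equivalent to a conjecture of Lee and Manzano (see~\cite{LeeMan} and~\cite[Section~1]{DLM}), according to which any $H\in\mathcal C^\infty(\R^2)$ is the mean curvature of an entire spacelike graph in Lorentz--Minkowski space $\mathbb L^3$. We will settle both conjectures, the first one in the negative and the second one in the affirmative.

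After recalling the duality in Section~\ref{sec:dual}, we construct the counterexample in Section~\ref{sec:counter}:
\begin{itemize}
\item There is a complete surface $M$, diffeomorphic to $\R^2$, with bounded curvature and positive injectivity radius, such that no Killing submersion over $M$ with $\mu=1$ and $0<\inf|\tau|\leq\sup|\tau|<\infty$ has an entire graph of constant mean curvature (Theorem~\ref{thm:counter}). In particular, the conjecture of Lerma and Manzano fails for constant $\tau$ and $\mu$.
\item Every non-compact orientable surface carries a complete metric for which the conjecture fails (Corollary~\ref{coro:topology}).
\end{itemize}
The argument is elementary. An entire minimal graph would give a function $v$ on $M$ with $\|\nabla v\|<1$, together with a flow in the direction of $\nabla v$ whose sources have density $2\tau$. We attach to the plane very long \emph{fingers}, whose outflow forces $v$ to grow at almost unit speed along a family of parallel lines. We also inflate some regions around these lines into \emph{lenses}. The growth of $v$ requires a large flow to enter each lens, and the distances in $M$ are arranged so that it has nowhere to come from.

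Section~\ref{sec:existence} deals with existence. The relevant geometry is that of the \emph{$\mu$-metric} $\mu^2\df s_M^2$, whose geodesics are the projections of the minimal vertical cylinders~\cite{DMN}. For non-compact simply connected $M$, Theorem~\ref{thm:existence} gives an entire minimal graph in the following situations:
\begin{itemize}
\item $\tau/\mu$ is integrable, with no assumption on $M$ or $\mu$.
\item $\tau$ is arbitrary, the $\mu$-metric is complete, and either all its lines meet a fixed compact set, or its curvature is non-negative outside a compact set, or its curvature has a negative upper bound.
\end{itemize}
This removes all the hypotheses on $\tau$ from the theorem of~\cite{DLM} over $\R^2$, and proves the conjecture of Lee and Manzano, together with its analogue over $\h^2$ (Corollary~\ref{coro:L3}).

The proof of existence relies on Gerhardt's solution of the Lorentzian Dirichlet problem~\cite{Ger} and on the theory of divergence lines~\cite{MRR,DMN}, which are dual to the light rays of Bartnik and Simon~\cite{BS}. In~\cite{DLM}, divergence lines are excluded by a degree argument, which prescribes the normal at one point, and a halfspace theorem. We apply instead the Borsuk--Ulam theorem in the space of $1$-Lipschitz functions. In negative curvature we adapt the method of expanding ideal polygons due to Collin and Rosenberg~\cite{CR} and Gálvez and Rosenberg~\cite{GR}.

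We do not characterize the $\mu$-metrics for which every $\tau$ admits an entire minimal graph. For instance, we do not know whether all Hadamard surfaces have this property.

\section{The dual equation}\label{sec:dual}

Let $\pi:\E\to M$ be a Killing submersion and let $U\subset M$ be a non-compact simply connected open set. To study sections over $U$ we can assume that the fibres have infinite length, by passing to the universal cover of $\pi^{-1}(U)$. Once a zero section is fixed, sections over $U$ are graphs of functions $u\in\mathcal C^\infty(U)$. There is a vector field $Z$ on $U$ such that, writing $Gu=\nabla_Mu-Z$ and $W=(1+\mu^2\|Gu\|_M^2)^{1/2}$, the graph of $u$ has area element $W$ and its mean curvature $H$ satisfies
\begin{equation}\label{eqn:H}
2H\mu=\dv_M\Bigl(\frac{\mu^2\,Gu}{W}\Bigr),\qquad\text{where}\quad \dv_M(JZ)=-\frac{2\tau}{\mu}
\end{equation}
(see~\cite[Lemmas~3.1 and~3.2]{LM} and~\cite[Section~2.1]{DLM}). Here $J$ is the rotation by $\frac\pi2$, and the subscript $M$ refers to the metric of the base.

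\emph{Unless otherwise stated, all other metric notions on $M$ will refer to the $\mu$-metric.} The two metrics coincide if $\mu=1$.

\begin{definition}
A \emph{solution} on $U$ is a function $v\in\mathcal C^\infty(U)$ with $\|\nabla v\|<1$ and
\begin{equation}\label{eqn:dual}
\dv(\mu^{-2}\,Tv)=2\tau\mu^{-3},\qquad\text{where}\quad Tv=\frac{\nabla v}{\sqrt{1-\|\nabla v\|^2}}.
\end{equation}
\end{definition}

This says that the graph of $v$ is spacelike with mean curvature $\tau$ for the Lorentzian metric $\df s_M^2-\mu^{-2}\df t^2$ on $U\times\R$. The next lemma is a case of the duality in~\cite{DLM}, which extends those in~\cite{AA,Cal70,LM,LeeMan}.

\begin{lemma}\label{lemma:duality}
There is a minimal section over $U$ if and only if there is a solution on $U$. The section $u$ and the solution $v$ are related by $\nabla v=JGu/W$, so that $W=(1-\|\nabla v\|^2)^{-1/2}$.
\end{lemma}

\begin{proof}
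If the graph of $u$ is minimal, Poincaré's lemma gives $v$ with $\nabla_Mv=\mu^2JGu/W$, that is, $\nabla v=JGu/W$. Then $1-\|\nabla v\|^2=W^{-2}$ and $Tv=JGu$, whence $\dv_M(Tv)=2\tau/\mu$. This is~\eqref{eqn:dual}, because $\dv_M(X)=\mu^2\dv(\mu^{-2}X)$. Conversely, if $v$ is a solution, then $\dv_M(Tv+JZ)=0$, so $Tv=JGu$ for some $u$. It follows that $\mu^2JGu/W=\nabla_Mv$, and the graph of $u$ is minimal.
\end{proof}

\begin{lemma}\label{lemma:test}
Let $v$ be a solution on $U$.
\begin{enumerate}[label=(\alph*)]
\item If $\psi$ is Lipschitz on a compact domain $\Omega\subset U$ and vanishes on $\partial\Omega$, then $\int_\Omega2\tau\mu^{-3}\psi=-\int_\Omega\mu^{-2}\langle Tv,\nabla\psi\rangle$.
\item If $v+f$ is $1$-Lipschitz, then $\langle Tv,\nabla f\rangle\leq1$ almost everywhere.
\item If $v'$ is another solution on $U$, $c\in\R$, and the set $\{v-v'>c\}$ is relatively compact in $U$, then this set is empty.
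\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is the divergence theorem. For (b), note that
\[\langle Tv,\nabla(v+f)-\nabla v\rangle\leq\|Tv\|\,(1-\|\nabla v\|)\leq1.\]
For (c), apply (a) to $v$ and $v'$ with $\psi=\max\{v-v'-c,0\}$, and use that $\langle Tv-Tv',\nabla v-\nabla v'\rangle>0$ wherever $\nabla v\neq\nabla v'$.
\end{proof}

\section{Killing submersions without entire minimal graphs}\label{sec:counter}

Throughout this section $\mu=1$. We will obtain the base surface by modifying a periodic metric on the plane.

\subsection{A periodic metric}
Let $I_k=[k-\frac18,k+\frac18]$ for $k\in\mathbb Z$. Fix a smooth $1$-periodic function $a:\R\to[1,2]$ with $a=1$ on $I_0$ and $a=2$ on $[\frac14,\frac34]$. Let $d_0$ be the distance on $\R^2$ associated to
\[g_0=a(y)^2\df x^2+\df y^2.\]

\begin{lemma}\label{lemma:g0}
The metric $g_0$ has the following properties.
\begin{enumerate}[label=(\alph*)]
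\item $d_0((x,y),(x',y'))\geq|x-x'|+\frac25|y-y'|-1$.
\item The coordinate $x$ is monotone along geodesics.
\item The functions $\beta_s(y)=d_0((0,\frac12),(s,y))-s$ converge uniformly on compact sets as $s\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(y)=\int_0^y\sqrt{1-a^{-2}}$. By the Cauchy--Schwarz inequality, the length of a curve is at least $\int(|\df x|+|\df A|)$. Since $A(y+1)-A(y)\geq\frac{\sqrt3}{4}>\frac25$, we get (a). Item (b) holds because $a^2\dot x$ is constant along geodesics.

The functions $\beta_s$ are $1$-Lipschitz, so for (c) it suffices to prove that they converge pointwise to
\[\beta(y)=\min_{a(\eta)=1}\bigl(|A(\eta)-A(\tfrac12)|+|A(y)-A(\eta)|\bigr).\]
For $0<c<1$, consider curves with $\df x=c\,a^{-1}(a^2-c^2)^{-1/2}|\df y|$. The length of such a curve from height $y_1$ to height $y_2$ exceeds its increment of $x$ by
\[\left|\int_{y_1}^{y_2}\frac{a^2-c}{a\sqrt{a^2-c^2}}\right|\leq\left|\int_{y_1}^{y_2}\frac{\sqrt{a^2-c^2}}{a}\right|,\]
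and the right-hand side tends to $|A(y_2)-A(y_1)|$ as $c\to1$. Joining two such curves by a horizontal segment at a height $\eta$ with $a(\eta)=1$, we get $\limsup\beta_s(y)\leq\beta(y)$.

Conversely, a minimizing geodesic from $(0,\frac12)$ to $(s,y)$ has length at most $s+|y|+1$, so it reaches a height $\eta_s$ with $a(\eta_s)\leq1+(|y|+1)/s$. Moreover,
\[\beta_s(y)\geq|A(\eta_s)-A(\tfrac12)|+|A(y)-A(\eta_s)|.\]
Hence $\eta_s$ is bounded and accumulates only where $a=1$, so $\liminf\beta_s(y)\geq\beta(y)$.
\end{proof}

\subsection{The base surface}
Fix a sequence of integers $k_n$, with $1\leq k_n\leq n$, in which every positive integer appears infinitely often. Set $x_1=50$ and $s_1=100$. Recursively, let $x_{n+1}=4s_n$, and use Lemma~\ref{lemma:g0}(c) to choose an integer $s_{n+1}>x_{n+1}+1$ such that
\begin{equation}\label{eqn:choice-s}
|\beta_{s_{n+1}-x_n}(y)-\beta_{s_{n+1}-x_{n+1}}(y)|\leq2^{-n}\qquad\text{whenever }|y|\leq11x_n.
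\end{equation}
We now make three modifications to $g_0$ in disjoint regions.

\textbf{The shortcut.} On $\{x\leq0\}$ we use the metric $a(y)^2\df x^2+e^{2\varphi_0(x)}\df y^2$, where $\varphi_0$ is smooth, $e^{\varphi_0}=\frac15$ for $x\leq-1$, and $\varphi_0=0$ for $x\geq0$.

\textbf{The lenses.} Fix a smooth function $\chi:\R\to[0,1]$ supported in $I_0$ and equal to $1$ on $[-\frac1{16},\frac1{16}]$. Let $\omega_n$ be the convolution of
\[x\mapsto\max\bigl\{0,\min\{s_n-3,\ s_n-1-|x-2s_n|\}\bigr\}\]
with a fixed non-negative mollifier supported in $(-1,1)$. On the rectangle $R_n=[s_n,3s_n]\times I_{k_n}$, which we call the $n$-th \emph{lens}, we use the metric
\[\df x^2+e^{2\varphi}\df y^2,\qquad\varphi(x,y)=\omega_n(x)\chi(y-k_n).\]
Since $0\leq\varphi\leq s_n-|x-2s_n|$ on $R_n$, we have $\Area(R_n)\leq e^{s_n}$. On the other hand, $\varphi=s_n-3$ on the band
\[B_n=[2s_n,2s_n+1]\times[k_n-\tfrac1{16},k_n+\tfrac1{16}].\]

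\textbf{The fingers.} Let $D_n$ be the open $g_0$-disk of radius $\frac14$ centred at $p_n=(x_n,\frac12)$. It is flat, with metric $\df r^2+r^2\df\theta^2$ in polar coordinates. Fix a smooth function $h:\R\to(0,\infty)$ such that $h(r)\geq r$, $h(r)=\frac18$ for $r\leq0$, and $h(r)=r$ for $r\geq\frac15$. We replace $D_n$ by the cylinder $\{-\ell_n\leq r<\frac14\}$ with metric $\df r^2+h(r)^2\df\theta^2$, closed at $r=-\ell_n$ by a smooth cap that does not depend on $n$. This open disk is the $n$-th \emph{finger} $F_n$, and its length $\ell_n>2^n$ will be chosen below. Let $\Gamma_n=\{r=-2^n\}\subset F_n$, a circle of length less than $1$, and let $Q_n\subset F_n$ be the closed disk bounded by $\Gamma_n$.

We call $M$ the resulting surface. Collapsing the part of each finger beyond $\{r=0\}$ to the point $p_n$ gives a map $M\to\R^2$, through which we regard $x$ and $y$ as functions on $M$. We will use the compact domains
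\begin{align*}
\Omega_n&=\{0\leq x\leq s_{n+1},\ |y|\leq11x_n\}\setminus\mathrm{int}(Q_{n+1}),\\
\Omega_n'&=\{0\leq x\leq x_{n+1}-1,\ |y|\leq11x_{n+1}\}\setminus(F_1\cup\dots\cup F_n).
\end{align*}
The area of $\Omega_n\setminus Q_n$ depends only on $\ell_1,\dots,\ell_{n-1}$, so we can choose the lengths $\ell_n$ recursively in such a way that
\begin{equation}\label{eqn:area-finger}
\Area(Q_n)\geq4^n\Area(\Omega_n\setminus Q_n).
\end{equation}
This completes the construction. Observe also that
\begin{equation}\label{eqn:area-lens}
\Area(\Omega_n')\leq44\,x_{n+1}^2+\sum_{m\leq n}e^{s_m}\leq3e^{s_n}.
\end{equation}

\begin{lemma}\label{lemma:bounded}
The surface $M$ is complete, diffeomorphic to $\R^2$, and has bounded curvature and positive injectivity radius.
\end{lemma}

\begin{proof}
The collapsing map is proper and Lipschitz, so $M$ is complete, and it is clearly a plane. The curvature of a lens is $-\varphi_{xx}-\varphi_x^2$, which is bounded independently of $n$. Elsewhere the curvature is bounded by periodicity and because all fingers have the same profile. The areas of unit balls have a positive lower bound. This is clear for balls that meet a finger. For the others it follows from the bounds on $a$, $\varphi_0'$ and $\varphi_x$, by sweeping a vertical segment of length $\frac14$ horizontally. These two properties bound the injectivity radius from below~\cite{CGT}.
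\end{proof}

Let $d$ be the intrinsic distance of $M_+=\{x\geq0\}\subset M$. The collapsing map is $1$-Lipschitz from $(M_+,d)$ to $(\R^2,d_0)$. Therefore, for all $p,q\in M_+$,
\begin{equation}\label{eqn:lower}
\begin{aligned}
d(p,q)&\geq|y(p)-y(q)|,\\
d(p,q)&\geq|x(p)-x(q)|+\tfrac25|y(p)-y(q)|-1.
\end{aligned}
\end{equation}
Let $M_0$ be the result of removing from $M_+$ the fingers and the interiors of the lenses. Note that $x$ is an arc-length parameter on each horizontal line whose height lies in some $I_k$, even inside the lenses.

\subsection{Non-existence of solutions}
In the next three lemmas we assume that $0<\inf\tau\leq\sup\tau<\infty$ and that $v$ is a solution on $\{x>-2\}\subset M$. We measure how far $v$ is from growing at unit speed between $p,q\in M_+$ by the \emph{defect}
\[\sigma(p,q)=d(p,q)+v(p)-v(q)\geq0.\]

\begin{lemma}\label{lemma:defect}
The defect has the following properties.
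\begin{enumerate}[label=(\alph*)]
\item If every curve in $M_+$ from $p$ to $q$ meets a set $S$, then there is $p'\in S$ such that $\sigma(p,q)=\sigma(p,p')+\sigma(p',q)$.
\item If $p,q\in M_0$, then
\begin{align}
|v(p)-v(q)|&\leq x(p)+x(q)+\tfrac15|y(p)-y(q)|+5,\label{eqn:shortcut}\\
\sigma(p,q)&\geq\tfrac15|y(p)-y(q)|-2\min\{x(p),x(q)\}-6.\label{eqn:vertical}
\end{align}
\item For each $k\geq0$ there is $\delta_k\in(0,1)$ such that $\sigma(p,z)\geq\delta_k$ and $\sigma(z,p)\geq\delta_k$ whenever $x(z)=0$, $p\in M_0$, $x(p)\geq1$ and $|y(p)|\leq k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $p'$ on a minimizing curve. Any point of $M_0$ can be joined to a line of integer height by a vertical segment of length at most $1$. Doing this for $p$ and $q$, following these lines to $\{x=-1\}$ and using the shortcut, we get~\eqref{eqn:shortcut}. Together with~\eqref{eqn:lower}, this gives~\eqref{eqn:vertical}.

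In (c), if $|y(z)|\geq k+36$, then both defects are at least $1$ by~\eqref{eqn:vertical}. Otherwise, any curve in $M_+$ from $z$ to $p$ starts with an arc of length $1$ contained in the compact set $[0,1]\times[-k-37,k+37]$. On this set $\|\nabla v\|\leq1-\delta_k$ for some $\delta_k\in(0,1)$, and (c) follows.
\end{proof}

The fingers determine the behaviour of $v$ along the horizontal lines.

\begin{lemma}\label{lemma:fingers}
For each $k\geq0$, the function $x-v(x,y)$ is bounded on $[0,\infty)\times I_k$ and non-decreasing in $x$.
\end{lemma}

\begin{proof}
We claim that, for all large $n$, there exist $p\in\Gamma_n$ and $z\in\partial\Omega_n$ such that
\begin{equation}\label{eqn:tight}
\sigma(p,z)<2^{-n}.
\end{equation}
Consider $f=\min_{z\in\partial\Omega_n}\sigma(\cdot,z)$, which vanishes on $\partial\Omega_n$ and is such that $v-f$ is $1$-Lipschitz. If there are no such points, then $f\geq2^{-n}$ on $\Gamma_n$, and hence on $Q_n$ by Lemma~\ref{lemma:defect}(a). Thus $\psi=\min\{f,2^{-n}\}$ is constant on $Q_n$, and Lemma~\ref{lemma:test} gives
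\[2^{1-n}\inf\tau\cdot\Area(Q_n)\leq\int_{\Omega_n}2\tau\psi=-\int_{\Omega_n}\langle Tv,\nabla\psi\rangle\leq\Area(\Omega_n\setminus Q_n).\]
For large $n$ this contradicts~\eqref{eqn:area-finger}, so the claim is proved.

Let $m_n=\min_{\Gamma_n}v+2^n-x_n$. Take $n$ large, with $2^{-n}<\delta_0$, and $p,z$ as in~\eqref{eqn:tight}. By Lemma~\ref{lemma:defect}(a), there is $p'\in\partial F_n$ such that
\begin{equation}\label{eqn:mouth}
\sigma(p,p')+\sigma(p',z)<2^{-n}.
\end{equation}
We will show that $m_{n+1}\geq m_n-3\cdot2^{-n}$ by distinguishing two cases.

\textbf{Case I.} If $z\in\Gamma_{n+1}$, then $d(p,z)\geq2^n+2^{n+1}+x_{n+1}-x_n$. Since $\Gamma_{n+1}$ has length less than $1$, we get $\min_{\Gamma_{n+1}}v\geq v(p)+d(p,z)-2$, and so $m_{n+1}\geq m_n$.

\textbf{Case II.} Otherwise $z$ lies on the boundary of the rectangle that defines $\Omega_n$, which is contained in $M_0$. As $\sigma(p',z)<2^{-n}$, Lemma~\ref{lemma:defect}(c) excludes $x(z)=0$, and~\eqref{eqn:vertical} gives $|y(z)|<10x_n+46<11x_n$. Hence $x(z)=s_{n+1}$.

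A curve from $p$ to $z$ has to cross the collapsed cylinder $\{-2^n\leq r\leq0\}$ in $F_n$, so
\[d(p,z)\geq2^n+d_0(p_n,z).\]
A minimizing $g_0$-geodesic from $p_{n+1}$ to $z$ leaves $D_{n+1}$ radially and does not return to it. By Lemma~\ref{lemma:g0}(b) it stays in $\{x_{n+1}\leq x\leq s_{n+1}\}$, where $g_0$ has been modified only in $D_{n+1}$. It therefore lifts to a curve in $M_+$ of the same length, starting on the circle $\{r=0\}$ of $F_{n+1}$. Consequently, for every $q\in\Gamma_{n+1}$,
\[d(q,z)\leq\sqrt{4^{n+1}+1}+d_0(p_{n+1},z)\leq2^{n+1}+2^{-n}+d_0(p_{n+1},z).\]
Moreover, $d_0(p_n,z)-d_0(p_{n+1},z)\geq x_{n+1}-x_n-2^{-n}$ by~\eqref{eqn:choice-s}. Combining these inequalities with~\eqref{eqn:tight}, we obtain
\begin{align*}
v(q)\geq v(z)-d(q,z)&\geq v(p)+d(p,z)-d(q,z)-2^{-n}\\
&\geq m_n+x_{n+1}-2^{n+1}-3\cdot2^{-n},
\end{align*}
which is the desired inequality.

It follows that $m_n$ is bounded from below. By~\eqref{eqn:mouth}, $v(p')\geq v(p)+2^n-1\geq m_n+x_n-1$. Every point of $\partial F_n$ is at distance less than $2$ from $(x_n,0)$, so $x_n-v(x_n,0)$ is bounded from above. Now $x-v(x,y)$ is non-decreasing in $x$ for $y\in I_k$, because $|v_x|<1$ there. This proves the lemma for $y=0$. The general case follows because the vertical lines $\{x=s_n\}$ lie in $M_0$, so that $|v(s_n,y)-v(s_n,0)|\leq|y|$.
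\end{proof}

Next we show that $v$ cannot grow at almost unit speed from $\partial\Omega_n'$ to the lens $R_n$, provided that the lens is high enough.

\begin{lemma}\label{lemma:lenses}
There exist $k\geq1$ and $\delta\in(0,1)$ such that, for all large $n$ with $k_n=k$, we have $\sigma(z,q)\geq\delta$ for all $z\in\partial\Omega_n'$ and $q\in R_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:defect}(a), it is enough to consider $q\in\partial R_n\subset M_0$. Note that $\partial\Omega_n'\subset M_0$ as well. We denote by $C$ constants independent of $k$ and $n$. If $k_n=k$, Lemma~\ref{lemma:fingers} and~\eqref{eqn:shortcut} give
\[v(x,0)\geq x-C\quad(x\geq0),\qquad v(q)\leq x(q)+\tfrac15k+C.\]
There are four possibilities for $z$.
\begin{itemize}
\item If $z\in\partial F_m$ with $m\leq n$, then $v(z)\geq x(z)-C$. By~\eqref{eqn:lower}, $d(z,q)\geq x(q)-x(z)+\frac25k-C$, so $\sigma(z,q)\geq\frac15k-C$. We fix $k$ so that this is at least $1$.
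\item If $x(z)=x_{n+1}-1=4s_n-1$, then the vertical line through $z$ lies in $M_0$, so $v(z)\geq4s_n-|y(z)|-C$. Since $d(z,q)\geq|y(z)|-k-1$ and $x(q)\leq3s_n$, we get $\sigma(z,q)\geq s_n-\frac65k-C$.
\item If $|y(z)|=11x_{n+1}$, then $\sigma(z,q)\geq\frac15(x_{n+1}-k-1)-6$ by~\eqref{eqn:vertical}.
\item If $x(z)=0$, then $\sigma(z,q)\geq\delta_k$ by Lemma~\ref{lemma:defect}(c).
\end{itemize}
The second and third bounds tend to infinity with $n$, so we can take $\delta=\delta_k$.
\end{proof}

\begin{theorem}[Non-existence of entire minimal graphs]\label{thm:counter}
There is a complete surface $M$, diffeomorphic to $\R^2$, with bounded curvature and positive injectivity radius, with the following property. No Killing submersion over $M$ with $\mu=1$ and
\[0<\inf|\tau|\leq\sup|\tau|<\infty\]
admits an entire graph of constant mean curvature. In particular, it admits no global minimal section.
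\end{theorem}

\begin{proof}
Let $M$ be the surface constructed above. For an entire graph of constant mean curvature $H$, integrating~\eqref{eqn:H} over $Q_n$ gives $2|H|\Area(Q_n)\leq\mathrm{Length}(\Gamma_n)<1$ for all $n$, so $H=0$.

We will prove that there is not even a minimal section over $\{x>-2\}$. Otherwise, Lemma~\ref{lemma:duality} gives a solution $v$ on this set. After replacing $(v,\tau)$ by $(-v,-\tau)$ if necessary, we can assume that $\tau>0$. Take $k$ and $\delta$ as in Lemma~\ref{lemma:lenses}, and let $n$ be large with $k_n=k$. The function
\[f=\min_{z\in\partial\Omega_n'}\sigma(z,\cdot)\]
is non-negative, vanishes on $\partial\Omega_n'$ and is at least $\delta$ on $R_n$. Moreover, $v+f$ is $1$-Lipschitz.

By Lemma~\ref{lemma:fingers}, there is $L$ independent of $n$ such that $|v-2s_n|<L$ on $B_n$. Let $\eta:\R\to[0,\delta]$ be equal to $\delta$ on $(-\infty,2s_n-L]$, equal to $0$ on $[2s_n+L,\infty)$, and affine in between. The function $\psi=\min\{f,\eta(v)\}$ vanishes on $\partial\Omega_n'$ and coincides with $\eta(v)$ on $R_n$. The following hold almost everywhere:
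\begin{itemize}
\item where $\psi=f$, we have $-\langle Tv,\nabla\psi\rangle\geq-1$ by Lemma~\ref{lemma:test}(b);
\item where $\psi=\eta(v)$, we have $-\langle Tv,\nabla\psi\rangle=|\eta'(v)|\,\Phi(\|\nabla v\|)\geq0$, with $\Phi(t)=t^2/\sqrt{1-t^2}$.
\end{itemize}
Since $|\eta'(v)|=\delta/(2L)$ on $B_n$, Lemma~\ref{lemma:test}(a) and~\eqref{eqn:area-lens} yield
\begin{equation}\label{eqn:energy}
\frac{\delta}{2L}\int_{B_n}\Phi(\|\nabla v\|)\leq\Area(\Omega_n')+\int_{\Omega_n'}2\tau\psi\leq3(1+2\sup\tau)\,e^{s_n}.
\end{equation}

On $B_n$ we have $\|\nabla v\|\geq|v_x|$, and the area element is $e^{s_n-3}\df x\,\df y$. The function $\Phi$ is even and convex on $(-1,1)$, so~\eqref{eqn:energy} and Jensen's inequality show that
\[\int_{k-1/16}^{k+1/16}\Phi\bigl(v(2s_n+1,y)-v(2s_n,y)\bigr)\,\df y\]
remains bounded as $n\to\infty$ with $k_n=k$. However, Lemma~\ref{lemma:fingers} implies that $x-v(x,y)$ has a finite limit as $x\to\infty$ for each $y\in I_k$. Thus the argument of $\Phi$ tends to $1$ and the integrand tends to $+\infty$ pointwise, which contradicts Fatou's lemma.
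\end{proof}

\begin{remark}
The condition on $\tau$ is invariant under homotheties. Hence, for any $\varepsilon>0$, we can arrange that $M$ has curvature between $-\varepsilon$ and $\varepsilon$ and injectivity radius at least $1/\varepsilon$, and still take $\tau=1$. By Lemma~\ref{lemma:duality}, the theorem also says that the Lorentzian product $M\times\R$ contains no entire spacelike graph of non-zero constant mean curvature.
\end{remark}

\begin{corollary}\label{coro:topology}
Every non-compact connected orientable surface $M'$ has a complete metric such that no Killing submersion over $M'$ with $\mu=1$ and $0<\inf|\tau|\leq\sup|\tau|<\infty$ admits a global minimal section.
\end{corollary}

\begin{proof}
Let $g$ be the metric of $M$. Embed the closed half-plane $\Pi=\{x\geq-4\}\subset M$ properly in $M'$, as a tubular neighbourhood of a proper ray. Take a complete metric $g'$ on $M'$ with $g'\geq g$ on $\Pi$, and a smooth function $\zeta(x)\in[0,1]$ equal to $1$ for $x\geq-2$ and to $0$ for $x\leq-3$, extended by zero outside $\Pi$. The metric $\zeta g+(1-\zeta)g'$ is complete: a divergent curve eventually stays in $\Pi$, or eventually avoids $\{x\geq-3\}$, or crosses the strip $\{-4\leq x\leq-3\}$ infinitely often. By the proof of Theorem~\ref{thm:counter}, there is no minimal section over $\{x>-2\}$.
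\end{proof}

\section{Existence of entire minimal graphs}\label{sec:existence}

In this section $M$ is any non-compact simply connected surface, and $\tau$ and $\mu>0$ are arbitrary smooth functions. We write $d$ for the distance of the $\mu$-metric. We fix a point $o\in M$ and an exhaustion $O_1\subset O_2\subset\cdots$ of $M$ by closed smooth disks.

We will use the following theorem of Gerhardt~\cite{Ger} on the Dirichlet problem in spacetimes conformal to a product (see also~\cite{Bar}): \emph{if $w\in\mathcal C^\infty(O_n)$ satisfies $\|\nabla w\|<1$, then there is a solution on $O_n$ that coincides with $w$ on $\partial O_n$.}

Let $\mathcal K$ be the convex set of $1$-Lipschitz functions on $M$, with the topology of locally uniform convergence. Any $w\in\mathcal K$ is a uniform limit on $O_n$ of smooth functions with gradient of norm less than $1$. By Lemma~\ref{lemma:test}(c), the corresponding solutions converge uniformly on $O_n$, and the limit depends only on $w|_{\partial O_n}$, continuously in the uniform norm. Extending this limit by $w$ outside $O_n$, we obtain a continuous map
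\[S_n:\mathcal K\to\mathcal K.\]
Let $\mathcal S\subset\mathcal K$ be the closed set of functions that are uniform limits of solutions on every $O_n$. It is invariant under the addition of constants, and contains the limit points of any sequence of the form $S_nw_n$.

\begin{definition}
Assume that the $\mu$-metric is complete. A \emph{line} is a unit-speed geodesic $\gamma:\R\to M$ that minimizes the distance between any two of its points. It is a \emph{light line} of $w\in\mathcal K$ if $w(\gamma(t))-t$ is constant.
\end{definition}

Two light lines of $w$ that meet must coincide, since a minimizing curve has no corners. A limit of light lines of a convergent sequence in $\mathcal K$ is a light line of the limit. Also, if $\gamma$ is a light line of $w$, then
\begin{equation}\label{eqn:preserve}
S_nw=w\quad\text{along }\gamma,
\end{equation}
because both functions are $1$-Lipschitz and they agree on $\gamma(t)$ for large $|t|$.

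The next lemma is the divergence-line argument of~\cite{MRR,DMN}, written in terms of the dual functions.

\begin{lemma}\label{lemma:divergence}
Let $v_j$ be solutions on $O_j$ converging locally uniformly to $v$, and let $\Sigma_j$ be the dual minimal graphs. If $v$ is not a solution in any neighbourhood of $p\in M$, then:
\begin{enumerate}[label=(\alph*)]
\item the areas of the $\Sigma_j$ over any neighbourhood of $p$ are unbounded;
\item if the $\mu$-metric is complete, $v$ has a light line through $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\nabla v_j\|$ stayed away from $1$ near $p$, then~\eqref{eqn:dual} would be uniformly elliptic there and the convergence would be smooth. So, along a subsequence, there are $p_j\to p$ with $\|\nabla v_j(p_j)\|\to1$. Translate $\Sigma_j$ vertically so that its point over $p_j$ converges to some $q\in\pi^{-1}(p)$.

The upward unit normal $N_j$ of $\Sigma_j$ satisfies $\langle N_j,\xi\rangle=\mu(1-\|\nabla v_j\|^2)^{1/2}$. This is a positive Jacobi function, so $\Sigma_j$ is stable. The curvature estimates in~\cite{Schoen,RST} then bound the second fundamental forms of the $\Sigma_j$ over each compact subset of $M$, independently of the height. Hence a subsequence converges near $q$ to a minimal surface. Its Jacobi function $\langle N,\xi\rangle$ is non-negative and vanishes at $q$, so it vanishes identically. The limit is thus a piece of the vertical cylinder over a maximal geodesic $\gamma$ of the $\mu$-metric with $\gamma(0)=p$.

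By the curvature estimates, the same argument can be continued along the cylinder. We find that every compact piece of the parametrized cylinder is a smooth limit of pieces of the $\Sigma_j$. This gives (a), because the fibres have infinite length.

By Lemma~\ref{lemma:duality}, $\nabla v_j=-\mu^{-1}J\pi_*N_j$. After orienting $\gamma$ suitably, each compact arc of $\gamma$ is therefore a $\mathcal C^1$-limit of curves $\gamma_j$ with $\nabla v_j\circ\gamma_j\to\gamma'$. Integrating, we get $v(\gamma(t))=v(p)+t$, which is (b).
\end{proof}

In the complete case it is therefore enough to find an element of $\mathcal S$ without light lines. We will give two ways of doing so.

\subsection{A topological criterion}

\begin{lemma}\label{lemma:borsuk}
Assume that the $\mu$-metric is complete, and that there is a compact set $C\subset M$ such that every $w\in\mathcal K$ with a light line has one that meets $C$. Then there is a solution on $M$.
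\end{lemma}

\begin{proof}
The set $\mathcal K_0=\{w\in\mathcal K:w(o)=0\}$ is compact and convex. By hypothesis, the subset $\mathcal B\subset\mathcal K_0$ of functions with a light line is compact. Clearly $\mathcal B=-\mathcal B$ and $0\notin\mathcal B$. Define $\overline S_n:\mathcal K_0\to\mathcal K_0$ by $\overline S_nw=S_nw-(S_nw)(o)$.

Suppose that there is no solution on $M$. Then, for every open set $\mathcal U\subset\mathcal K_0$ containing $\mathcal B$, there is $n$ such that
\begin{equation}\label{eqn:inside}
\overline S_n(\mathcal K_0)\subset\mathcal U.
\end{equation}
Indeed, a sequence $\overline S_nw_n\notin\mathcal U$ would have a limit point in $\mathcal S\setminus\mathcal B$, which would be a solution by Lemma~\ref{lemma:divergence}. In particular, $\mathcal B$ is not empty.

We claim that, for every $m\geq0$ and every open set $\mathcal U=-\mathcal U$ containing $\mathcal B$, there is an odd continuous map $\s^m\to\mathcal U$. This is clear for $m=0$. Assume that it holds for $m$. Given $\mathcal U$, take $n$ as in~\eqref{eqn:inside}, and let $\mathcal V$ be the open set of those $w\in\mathcal K_0$ for which the segment from $w$ to $\overline S_nw$ lies in $\mathcal U$. By~\eqref{eqn:preserve}, a light line of $w$ is a light line of every function in this segment, so $\mathcal B\subset\mathcal V$. By induction, there is an odd map $f:\s^m\to\mathcal V\cap(-\mathcal V)$. It is homotopic in $\mathcal U$ to $\overline S_n\circ f$, which is in turn homotopic to a constant through the maps $\overline S_n\circ(tf)$, $t\in[0,1]$. So $f$ extends to a hemisphere of $\s^{m+1}$ with values in $\mathcal U$, and then to an odd map $\s^{m+1}\to\mathcal U$. This proves the claim.

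Since $\mathcal B$ is compact and $0\notin\mathcal B$, there are points $z_1,\dots,z_m\in M$ such that $\Psi(w)=(w(z_1),\dots,w(z_m))$ does not vanish on $\mathcal B$. The claim for $\mathcal U=\{\Psi\neq0\}$ gives an odd map $\s^m\to\R^m\setminus\{0\}$, contradicting the Borsuk--Ulam theorem.
\end{proof}

\subsection{Ideal polygons}
Assume in this subsection that the $\mu$-metric is complete and its curvature has a negative upper bound. Then asymptotic geodesics are at distance zero, and any two ideal points are joined by a unique geodesic. We consider Busemann functions with arbitrary additive normalization, and with the sign for which they tend to $-\infty$ along the rays towards their centres. If $b$ and $b'$ have different centres, then
\[\lambda(b,b')=\min_M(b+b')\]
is attained exactly on the geodesic joining the centres. When $b(o)=b'(o)=0$, the number $-\frac12\lambda(b,b')$ is the Gromov product of the centres. It depends continuously on them and tends to $+\infty$ as they approach each other~\cite{Bou}.

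A family of Busemann functions $b_1,\dots,b_{2m}$, with distinct and cyclically ordered centres, will be called \emph{admissible} if
\begin{itemize}
\item $\lambda(b_i,b_j)=0$ when $i$ and $j$ are cyclically consecutive, and
\item $\lambda(b_i,b_j)>0$ for all other pairs of indices of opposite parity.
\end{itemize}
We denote by $P$ the open ideal polygon whose vertices are the centres (empty if $m=1$). We say that $v\in\mathcal S$ is \emph{adapted} to the family if $-b_j\leq v\leq b_i$ on $M$ for all odd $i$ and even $j$. These inequalities determine $v$ on the sides of $P$, and make each side a light line of $v$.

\begin{lemma}\label{lemma:polygon}
Every admissible family has an adapted function. All adapted functions coincide on $P$, and they are solutions there.
\end{lemma}

\begin{proof}
The function $w=\min_{i\text{ odd}}b_i$ satisfies the required inequalities, so the sides of $P$ are light lines of $w$. By~\eqref{eqn:preserve}, $S_nw=w$ on them. If $i$ is odd and $\gamma(t)$ runs along a side towards the centre of $b_i$, then
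\[S_nw(p)\leq b_i(\gamma(t))+d(p,\gamma(t))\longrightarrow b_i(p)\qquad\text{for all }p\in M.\]
Likewise, $S_nw\geq-b_j$ for even $j$. Hence $S_nw$ has a limit point, which is adapted.

Let $v$ be adapted. A light line $\gamma$ of $v$ that meets $P$ cannot meet the sides, so it joins two non-consecutive vertices. By the bounds on $v$, it starts at the centre of some $b_i$ with $i$ odd and ends at the centre of some $b_j$ with $j$ even. The Lipschitz function $v-b_i$ is constant on $\gamma$ and vanishes on a side asymptotic to $\gamma$, so it vanishes on $\gamma$. The same holds for $v+b_j$. Thus $\lambda(b_i,b_j)=0$, which is not the case. By Lemma~\ref{lemma:divergence}, $v$ is a solution on $P$.

Finally, the difference of two adapted functions is Lipschitz and vanishes on $\partial P$, so it tends to zero at the vertices. It vanishes on $P$ by Lemma~\ref{lemma:test}(c).
\end{proof}

\begin{lemma}\label{lemma:extension}
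Let $v$ be adapted to an admissible family with polygon $P$. There are admissible families, whose centres include the given ones and the midpoints (as seen from $o$) of the ideal arcs between consecutive ones, with adapted functions converging to $v$ locally uniformly on $P$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$. On the arc from the centre of $b_i$ to that of $b_{i+1}$ we insert two new functions $b'$ and $b''$, in this order. The first one is centred at the midpoint and normalized by $\lambda(b_i,b')=0$. The second one is normalized by $\lambda(b'',b_{i+1})=0$. As the centre of $b''$ moves from the centre of $b'$ to that of $b_{i+1}$, the number $\lambda(b',b'')$ varies continuously from $-\infty$ to $+\infty$. So we can choose this centre, in a compact subarc independent of $\varepsilon$, in such a way that $\lambda(b',b'')=2\varepsilon$. We do this on every arc, and let $\varepsilon\to0$ along a sequence for which all the new functions converge.

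Now add $\varepsilon$ to the old functions and subtract $\varepsilon$ from the new ones. The old functions keep their parities, and $\lambda$ vanishes on consecutive pairs of the enlarged family. It is at least $2\varepsilon$ on pairs of old functions of opposite parity. To prove that the enlarged family is admissible for small $\varepsilon$, it suffices to check the remaining strict inequalities in the limit $\varepsilon=0$.

Let $b$ be a new function, and let $c$ and $c'$ be the old functions at the ends of its arc, with $c$ consecutive to $b$. Then $c'$ has the parity of $b$. Let $e$ have the opposite parity and not be consecutive to $b$, so that its centre lies outside the closed arc. The geodesic joining the centres of $b$ and $e$ crosses the one joining the centres of $c$ and $c'$ at a point $p$. Therefore
\[\lambda(b,e)+\lambda(c,c')=(b+c)(p)+(c'+e)(p)>\lambda(b,c)+\lambda(c',e),\]
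that is, $\lambda(b,e)>\lambda(c',e)$. If $e$ is old, then $\lambda(c',e)\geq0$ and we are done. If $e$ is new, then either $c'$ and $e$ are consecutive or they fall under the previous case, so again $\lambda(c',e)\geq0$.

Let $v_\varepsilon$ be adapted to the enlarged family. Then $-b_j-\varepsilon\leq v_\varepsilon\leq b_i+\varepsilon$ for the old functions with $i$ odd and $j$ even. Any limit point of $v_\varepsilon$ is thus adapted to the original family, and equals $v$ on $P$ by Lemma~\ref{lemma:polygon}.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}[Existence of entire minimal graphs]\label{thm:existence}
A Killing submersion over a non-compact simply connected surface $M$ admits an entire minimal graph in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\tau/\mu$ is integrable with respect to the metric of the base.
\item The $\mu$-metric is complete and some compact set meets all its lines.
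\item The $\mu$-metric is complete and its curvature is non-negative outside a compact set.
\item The $\mu$-metric is complete and its curvature has a negative upper bound.
\end{enumerate}
In cases (b), (c) and (d), the bundle curvature is arbitrary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:duality}, we have to find a solution on $M$.

\textbf{Case (a).} The hypothesis means that $I=\int_M|\tau|\mu^{-3}$ is finite in the $\mu$-metric. Let $v_n$ be the solution on $O_n$ with zero boundary values. A subsequence of $v_n-v_n(o)$ converges locally uniformly. Given a compact set $C$, there is $L$ such that $|v_n-v_n(o)|<L$ on $C$ for large $n$. Let $\eta_n$ be the primitive of the characteristic function of $[v_n(o)-L,v_n(o)+L]$ with $\eta_n(0)=0$. Lemma~\ref{lemma:test}(a) with $\psi=\eta_n(v_n)$ gives
\[\int_C\mu^{-2}\langle Tv_n,\nabla v_n\rangle\leq4LI.\]
As $(1-\|\nabla v_n\|^2)^{-1/2}\leq1+\langle Tv_n,\nabla v_n\rangle$, the dual graphs have bounded area over $C$. The limit is a solution by Lemma~\ref{lemma:divergence}(a).

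\textbf{Case (b).} This follows directly from Lemma~\ref{lemma:borsuk}.

\textbf{Case (c).} Let $C$ be a non-empty compact set outside which the curvature is non-negative. We check the hypothesis of Lemma~\ref{lemma:borsuk} by localizing the splitting argument of Cheeger and Gromoll~\cite{CG}. Suppose that $w\in\mathcal K$ has light lines and that none of them meets $C$. Their union is closed, so we will reach a contradiction by proving that it is open.

Let $\gamma$ be a light line of $w$. We can assume that $w(\gamma(t))=t$. The functions $b^\pm=\lim_{t\to+\infty}(d(\cdot,\gamma(\pm t))-t)$ satisfy $-b^+\leq w\leq b^-$, with equalities on $\gamma$. From every point $p$ there are rays $\gamma_p^\pm$ along which $b^\pm$ decreases at unit speed. As $p\to\gamma(0)$, these rays converge to the two halves of $\gamma$, again because minimizing curves have no corners. They can only meet $C$ at bounded times, so they avoid $C$ if $p$ is close to $\gamma(0)$.

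By Laplacian comparison along these rays, $b^+$ and $b^-$ are superharmonic in the barrier sense near $\gamma(0)$. Calabi's maximum principle~\cite{Cal58} then gives $b^++b^-=0$ near $\gamma(0)$. For $p$ in this neighbourhood, we get $w(\gamma_p^+(t))\geq w(p)+t$ and $w(\gamma_p^-(t))\leq w(p)-t$. Hence the two rays form a light line through $p$, as desired.

\textbf{Case (d).} Start from two Busemann functions with $\lambda(b_1,b_2)=0$ and apply Lemma~\ref{lemma:extension} repeatedly. This produces polygons $P_1\subset P_2\subset\cdots$ and adapted functions $v_n\in\mathcal S$. The ideal arcs are at least halved at each step, so the sides eventually leave every compact set. Hence the increasing compact sets
\[C_n=\{p\in P_n:\ d(p,o)\leq n,\ d(p,\partial P_n)\geq1/n\}\]
exhaust $M$. Since $P_n$ is convex and $\|\nabla v_n\|<1$ on it, there is $\varepsilon_n\in(0,1)$ such that $|v_n(p)-v_n(q)|\leq1-3\varepsilon_n$ for all $p,q\in C_n$ with $d(p,q)=1$. Lemma~\ref{lemma:extension} allows us to choose each $v_{n+1}$ so that
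\[|v_{n+1}-v_n|\leq2^{-n}\min\{\varepsilon_1,\dots,\varepsilon_n\}\qquad\text{on }C_n.\]
Then $v_n$ converges to some $v\in\mathcal S$ with $|v-v_n|\leq\varepsilon_n$ on $C_n$. It follows that $|v(p)-v(q)|<1$ whenever $d(p,q)=1$. Thus $v$ has no light lines, and it is a solution by Lemma~\ref{lemma:divergence}.
\end{proof}

Taking $\mu=1$ and $\tau=H$ in cases (c) and (d), we obtain the conjecture of Lee and Manzano and its hyperbolic counterpart.

\begin{corollary}\label{coro:L3}
Every $H\in\mathcal C^\infty(\R^2)$ is the mean curvature of an entire spacelike graph in $\mathbb L^3$. Every $H\in\mathcal C^\infty(\h^2)$ is the mean curvature of an entire spacelike graph in the Lorentzian product $\h^2\times\R$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AA} A.~L. Albujer, L.~J. Al\'{i}as. Calabi--Bernstein results for maximal surfaces in Lorentzian product spaces. \emph{J. Geom. Phys.} \textbf{59} (2009), 620--631.

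\bibitem{Bar} R. Bartnik. Regularity of variational maximal surfaces. \emph{Acta Math.} \textbf{161} (1988), 145--181.

\bibitem{BS} R. Bartnik, L. Simon. Spacelike hypersurfaces with prescribed boundary values and mean curvature. \emph{Comm. Math. Phys.} \textbf{87} (1982), 131--152.

\bibitem{Bou} M. Bourdon. Structure conforme au bord et flot g\'{e}od\'{e}sique d'un CAT$(-1)$-espace. \emph{Enseign. Math.} \textbf{41} (1995), 63--102.

\bibitem{Cal58} E. Calabi. An extension of E. Hopf's maximum principle with an application to Riemannian geometry. \emph{Duke Math. J.} \textbf{25} (1958), 45--56.

\bibitem{Cal70} E. Calabi. Examples of Bernstein problems for some nonlinear equations. \emph{Proc. Sympos. Pure Math.} \textbf{15} (1970), 223--230.

\bibitem{CG} J. Cheeger, D. Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. \emph{J. Differential Geom.} \textbf{6} (1971), 119--128.

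\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} \textbf{17} (1982), 15--53.

\bibitem{CR} P. Collin, H. Rosenberg. Construction of harmonic diffeomorphisms and minimal graphs. \emph{Ann. of Math.} \textbf{172} (2010), 1879--1906.

\bibitem{DLM} A. Del Prete, H. Lee, J.~M. Manzano. A duality for prescribed mean curvature graphs in Riemannian and Lorentzian Killing submersions. arXiv:2306.00562.

\bibitem{DMN} A. Del Prete, J.~M. Manzano, B. Nelli. The Jenkins--Serrin problem in 3-manifolds with a Killing vector field. arXiv:2306.12195.

\bibitem{GR} J.~A. G\'{a}lvez, H. Rosenberg. Minimal surfaces and harmonic diffeomorphisms from the complex plane onto certain Hadamard surfaces. \emph{Amer. J. Math.} \textbf{132} (2010), 1249--1273.

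\bibitem{Ger} C. Gerhardt. $H$-surfaces in Lorentzian manifolds. \emph{Comm. Math. Phys.} \textbf{89} (1983), 523--553.

\bibitem{LeeMan} H. Lee, J.~M. Manzano. Generalized Calabi correspondence and complete spacelike surfaces. arXiv:1301.7241.

\bibitem{LM} A.~M. Lerma, J.~M. Manzano. Compact stable surfaces with constant mean curvature in Killing submersions. \emph{Ann. Mat. Pura Appl.} \textbf{196} (2017), 1345--1364. arXiv:1604.00542.

\bibitem{MRR} L. Mazet, M.~M. Rodr\'{i}guez, H. Rosenberg. The Dirichlet problem for the minimal surface equation, with possible infinite boundary data, over domains in a Riemannian surface. \emph{Proc. London Math. Soc.} \textbf{102} (2011), 985--1023.

\bibitem{RST} H. Rosenberg, R. Souam, E. Toubiana. General curvature estimates for stable $H$-surfaces in 3-manifolds and applications. \emph{J. Differential Geom.} \textbf{84} (2010), 623--648.

\bibitem{Schoen} R. Schoen. Estimates for stable minimal surfaces in three dimensional manifolds. In \emph{Seminar on minimal submanifolds}, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 111--126.

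\end{thebibliography}

\end{document}
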